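\documentclass[11pt, letterpaper]{amsart}

\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage{cite}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vt}{\vartheta}

\title[Subgame-perfect equilibria of stopping games]{On subgame-perfect equilibria of stopping games and their applications to impulse games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study nonzero-sum stopping games in continuous time on a general filtration, with bounded c\`adl\`ag payoffs and no ordering between them. We prove that subgame-perfect $\eps$-equilibria exist in every two-player game, and in every $N$-player game that is symmetric or in which ties are broken by priority. We then treat the moves of the players as marked jumps, and decompose a game with several moves into stopping games in the reference filtration, linked by a backward induction. This gives subgame-perfect $\eps$-equilibria for games with a bounded number of moves. As an application, we show that $N$-player stochastic impulse games with unlimited, socially costly interventions have $\eps$-Nash equilibria.
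\end{abstract}

\maketitle

\section{Introduction}

Nonzero-sum stopping games in continuous time have mostly been solved under structural assumptions on the payoffs. When every player prefers that somebody else stops, \cite{HZ} and \cite{HH} construct Nash equilibria, and \cite{DGM} constructs Markov-perfect equilibria for one-dimensional diffusions. Subgame-perfect equilibria of preemption games and of symmetric games are obtained in \cite{FT}, \cite{RS} and \cite{Steg}.

Without such structure there are two general theorems, both for two players. Laraki, Solan and Vieille \cite{LSV} prove that subgame-perfect $\eps$-equilibria exist when the payoffs are \emph{deterministic}. They also give a three-player game with no $\eps$-equilibrium for small $\eps$. Laraki and Solan \cite{LS} allow \emph{random} payoffs, but obtain only Nash $\eps$-equilibria. To our knowledge, the existence of subgame-perfect $\eps$-equilibria for general random payoffs has remained open. For discrete-time games without simultaneous stops, \cite{MY} obtains perfection outside a set of subgames of small probability. Recent work in other directions includes \cite{SST} and \cite{CP}.

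A second existence problem concerns impulse games, in which the players may act repeatedly. The usual approach to the nonzero-sum case, developed in \cite{ABCCV} and \cite{BCG}, is a verification theorem for a system of quasi-variational inequalities. That system has been solved in special examples, and we know of no general existence theorem, exact or approximate. The closest result we know is \cite{Zhou}. There each player stops once and the payoffs are continuous in the vector of stopping times, so the order of nearly simultaneous moves does not matter.

We approach these problems through the decomposition that Bayraktar and Zhou \cite{BZ}, building on \cite{Pham}, developed for controller-stopper problems with jumps. They write a stopping rule as a family of stopping times of the reference filtration, indexed by the past jump times and marks. Using a conditional density for the jumps, they then compute values by a backward induction on the number of jumps. In our setting the jumps are the players' own moves, and their conditional densities are unknowns, to be determined in equilibrium. We obtain the following results.

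(a) Every two-player stopping game with bounded c\`adl\`ag payoffs has a subgame-perfect $\eps$-equilibrium. The same is true for $N$ players if the game is symmetric or ties are broken by priority (Theorem~\ref{thm:one}). The equilibrium inequalities hold almost surely at every stopping time.

(b) Under a priority rule and a uniform continuity assumption, subgame-perfect $\eps$-equilibria exist in $N$-player games with at most $n$ marked moves (Theorem~\ref{thm:n}).

(c) An $N$-player impulse game with no bound on the number of interventions has an $\eps$-Nash equilibrium, provided that each intervention costs its author more than it transfers to the others (Theorem~\ref{thm:imp}). No Markov property or ellipticity is needed.

These results have limits. The equilibria are approximate, randomized and in general not Markovian. In (a) we need left limits, also at the horizon, which the Nash theorem of \cite{LS} does not. In (c) we control the subgames up to any prescribed number of past interventions, but not all subgames at once.

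Section~\ref{sec:time} prepares a decomposition of the time interval. Section~\ref{sec:one} solves the game with one move, Section~\ref{sec:n} carries out the backward induction over the moves, and Section~\ref{sec:imp} treats impulse games.

The main difficulty lies in the periods in which nobody wants to be first. An equilibrium computed on a time grid does not survive in continuous time, since a player may learn between two grid points that the next one is unfavorable. We use instead stopping rates given by a backward equation, in the spirit of the penalization in \cite{EKPPQ}. Finite rates cannot protect a player against a predictable fall in her payoff. At such times we designate one stopper and give her an exploding rate whose total effect on the backward equation is small on every path (Lemma~\ref{lem:explode}). Two other ingredients are borrowed. The ways of ending the game quickly in Definition~\ref{def:reg} adapt constructions in \cite{LSV}, \cite{LS} and \cite{SV}. Choosing continuation values among the cluster points of truncated problems is an idea from discounted stochastic games \cite{MP}.

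\subsection{Probabilistic setup}
Fix $T\in(0,\infty)$ and a probability space $(\Omega,\F,\PP)$ with a filtration $\mathbb F=(\F_t)$ satisfying the usual conditions and constant after $T$. Stopping times refer to $\mathbb F$ and take values in $[0,T]$ unless we say otherwise. Pathwise statements hold outside a null set. We use the general theory of processes as presented in \cite{DM}.

The set of players is $I=\{1,\dots,N\}$. They randomize by means of independent standard exponential variables, which are defined on an extension of the space and are independent of $\F$.

\subsection{Notation}
\begin{itemize}
\item For $v\in\R^N$, $v_i$ is the coordinate of player $i$ and $|v|=\max_i|v_i|$.
\item $\E_\vt=\E[\,\cdot\,|\F_\vt]$ for a stopping time $\vt$.
\item A \emph{partition} is a sequence of stopping times $0=\rho_0\le\rho_1\le\cdots$ such that $\rho_k<\rho_{k+1}$ on $\{\rho_k<T\}$ and, almost surely, $\rho_k=T$ for all large $k$.
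\item A \emph{step process} is an adapted process that is constant on the intervals $[\rho_k,\rho_{k+1})$ of some partition. A finite-dimensional adapted c\`adl\`ag process $X$ is within $\delta$ of a step process on $[0,T)$: use the values $X(\rho_k)$, where $\rho_{k+1}=\inf\{t>\rho_k:|X(t)-X(\rho_k)|>\delta\}\wedge T$.
\item A \emph{rate} is a nonnegative progressive process $\lambda$ whose paths are integrable on some right neighborhood of each $t<T$. It \emph{explodes at} $d$ if it is integrable on no left neighborhood of $d$. Even then, $u\mapsto\exp(-\int_t^u\lambda)$ is continuous.
\end{itemize}

\section{Decomposition of the time interval}\label{sec:time}

The main result here is Proposition~\ref{prop:clock}. Apart from finitely many predictable times, which we call \emph{deadlines}, a clock with a finite rate is likely to ring before the next point of a given partition.

\begin{proposition}\label{prop:clock}
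Let $(\rho_k)$ be a partition and $\delta\in(0,1)$. There are a predictable set $\D$, whose sections are finite subsets of $(0,T]$ containing $T$, and a step process $r$ with values in $\{1,2,\dots\}$, with the following property. For a stopping time $\vt$, let $\vt^+$ be the first point of $\D\cup\{\rho_1,\rho_2,\dots\}$ strictly after $\vt$. Then
\begin{equation}\label{eq:clock}
\E_\vt\Big[\exp\Big(-\int_\vt^{\vt^+}r(u)\,du\Big)1_{\{\vt^+\notin\D\}}\Big]\le\delta\quad\text{on }\{\vt<T\}.
\end{equation}
\end{proposition}

\begin{proof}
\textbf{Step 1: The deadlines.} For $l\ge1$, let $A^l$ be the dual predictable projection of $1_{\{\rho_l\le t\}}$. Thus $\Delta A^l(\theta)=\PP(\rho_l=\theta\,|\,\F_{\theta-})$ at predictable times $\theta$. Set
\[
\D=\{T\}\cup\{t\in(0,T):\ \Delta A^l(t)\ge\delta\text{ for some }l\}.
\]
Each $A^l$ has finitely many jumps of size at least $\delta$, and its jumps before $T$ lie in $(\rho_{l-1},T)$. Since $\rho_{l-1}=T$ for large $l$, the sections of $\D$ are finite.

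\medskip\noindent\textbf{Step 2: The rate.} The points of $\D$ and the $\rho_k$ together form a partition. Let $[\alpha,\beta)$ be one of its intervals, and let $B=\{\beta\notin\D\}$. For $m\ge1$ take the c\`adl\`ag version of
\[
p^m(t)=\E_t\big[e^{-m(\beta-t)}1_B\big],
\]
and put $\theta_0=\alpha$ and $\theta_m=\inf\{t\ge\alpha:p^m(t)>\delta\}\wedge\beta$. For $t<\beta$, $p^m(t)$ is nonincreasing in $m$. Hence $\theta_m$ increases to some $\theta\le\beta$.

In Step 3 we show that $\theta_m=\beta$ for large $m$. Granting this, set $r=m$ on $[\theta_{m-1},\theta_m)$. Doing so on every interval defines a step process. On $\{\theta_{m-1}\le\vt<\theta_m\}$ we have $\vt^+=\beta$ and $r\ge m$ on $[\vt,\beta)$. The left side of \eqref{eq:clock} is then at most $p^m(\vt)\le\delta$.

\medskip\noindent\textbf{Step 3: The event $H=\{\theta_m<\beta\text{ for all }m\}$ is null.} Let $\theta_m'=\theta_m$ on $\{\theta_m<\beta\}$ and $\theta'_m=T+m$ otherwise. These stopping times increase to a limit $\theta'$, which equals $\theta$ on $H$ and $\infty$ elsewhere. Put $\mathcal G=\bigvee_m\F_{\theta_m'}$. On $H$, right continuity gives
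\[
\delta\le p^m(\theta_m)\le\E\big[e^{-m(\beta-\theta)}1_B\,\big|\,\F_{\theta'_m}\big].
\]
By Hunt's lemma (dominated convergence for conditional expectations along increasing $\sigma$-fields),
\begin{equation}\label{eq:atom}
\PP\big(B\cap\{\beta=\theta\}\,\big|\,\mathcal G\big)\ge\delta\quad\text{on }H.
\end{equation}
The event that $(\theta_m')$ is eventually constant belongs to $\mathcal G$, lies in $H$, and is disjoint from $\{\beta=\theta\}$. By \eqref{eq:atom} it is null. So $(\theta'_m)$ announces $\theta'$, which is therefore predictable, and $\mathcal G=\F_{\theta'-}$.

On $\{\alpha<T\}$, let $l$ be the $\F_\alpha$-measurable index with $\rho_{l-1}\le\alpha<\rho_l$. On $H$, the event in \eqref{eq:atom} implies $\theta'\notin\D$ and $\rho_l=\theta'$. Its conditional probability is thus at most $1_{\{\theta'\notin\D\}}\Delta A^l(\theta')<\delta$. Hence $\PP(H)=0$.
\end{proof}

The first deadline strictly after a stopping time is predictable, because it is the d\'ebut of a predictable set that contains its d\'ebut. We use this to build exploding rates.

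\begin{lemma}\label{lem:explode}
Let $Y$ be an adapted c\`adl\`ag process in $\R^N$. There is a rate $\mu$ that explodes at every deadline $d$ with $Y(d-)=0$ and satisfies $\int_0^T\mu(t)|Y(t)|\,dt\le\delta$.
\end{lemma}

\begin{proof}
Let $d_0=0$, and let $d_l$ be the $l$-th deadline, or $T$ if there are fewer than $l$. For $l\ge1$, choose a sequence $(\alpha_{l,m})_{m\ge1}$ announcing $d_l$ and constants $a_{l,m}>0$ such that, with probability at least $1-2^{-m}$,
\[
\alpha_{l,m}+a_{l,m}<d_l\quad\text{and}\quad |Y-Y(d_l-)|\le\delta2^{-l-m}\ \text{ on }[\alpha_{l,m},d_l).
\]
For $t\in[d_{l-1},d_l)$ define
\[
\mu(t)=\sum_{m\ge1}a_{l,m}^{-1}\,1_{\{\alpha_{l,m}\le t<\alpha_{l,m}+a_{l,m}\}}\,1_{\{|Y(t)|\le\delta2^{-l-m}\}}.
\]
This is locally bounded on $[d_{l-1},d_l)$, so $\mu$ is a rate. The term $(l,m)$ contributes at most $\delta2^{-l-m}$ to $\int\mu|Y|$. Suppose that $d_{l-1}<d_l$ and $Y(d_l-)=0$. By the Borel--Cantelli lemma, the $m$-th term then has integral one over $[\alpha_{l,m},d_l)$ for all large $m$. So $\mu$ explodes at $d_l$.
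\end{proof}

\section{Games with one move}\label{sec:one}

This section proves Theorem~\ref{thm:one}. Besides an equilibrium, it provides a c\`adl\`ag process close to the equilibrium payoff, which the induction of Section~\ref{sec:n} will need.

For each nonempty $S\subset I$, let $X^S$ be a bounded adapted c\`adl\`ag process on $[0,T]$ with values in $\R^N$. Let $\xi$ be a bounded $\F_T$-measurable vector. If the first stop occurs at $t<T$, and $S$ is the set of players who stop then, the payoff is $X^S(t)$. If nobody stops before $T$, it is $\xi$.

A \emph{strategy} of player $i$ is a pair $s^i=(D^i,\lambda^i)$, where $D^i$ is a random set with an adapted right-continuous indicator and $\lambda^i$ is a rate. In the subgame starting at a stopping time $\vt$, she draws an exponential variable $e_i$ and stops at
\begin{equation}\label{eq:tau}
\inf\Big\{t\ge\vt:\ t\in D^i\ \text{ or }\ \int_\vt^t\lambda^i(u)\,du\ge e_i\Big\}\wedge T.
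\end{equation}
By lack of memory, the plans for different starting times are consistent with Bayes' rule, as required in \cite{LSV} and \cite{RS}. We write $J(\vt;s)$ for the expected payoff of a profile $s$ given $\F_\vt$. We write $J(\vt;\tau,s^{-i})$ when player $i$ uses instead a stopping time $\tau\ge\vt$.

A profile $s$ is a \emph{subgame-perfect $\eps$-equilibrium} if
\[
J_i(\vt;\tau,s^{-i})\le J_i(\vt;s)+\eps\quad\text{a.s.}
\]
for all $i$ and all stopping times $\vt\le\tau$. Randomized deviations are mixtures of stopping times, so they satisfy the same bound.

\begin{definition}\label{def:reg}
Let $x=(x^S)_{\emptyset\ne S\subset I}$ be an array of vectors in $\R^N$, and abbreviate $x^i=x^{\{i\}}$. Write $i\to j$ if $x^j_i<x^i_i$, that is, if $i$ would rather stop than let $j$ stop. We call $x$ an \emph{attrition array} if there is no arrow. We call it \emph{terminal} if one of the following holds.
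\begin{itemize}
\item[(a)] There is an arrow $i\to j$ such that $x_k^{\{i,k\}}\le x_k^i$ for all $k\ne i$.
\item[(b)] There is an arrow $i\to j$ such that $x_k^k\le x_k^i$ for all $k\ne i$.
\item[(c)] There is a set $S$ of at least two players such that $x_k^{S\setminus\{k\}}\le x_k^S$ for $k\in S$, and $x_k^{S\cup\{k\}}\le x^S_k$ for $k\notin S$.
\end{itemize}
We call $x$ \emph{regular} if it is an attrition array or is terminal.
\end{definition}

\begin{lemma}\label{lem:reg}
An array $x$ is regular in each of the following cases.
\begin{itemize}
\item[(i)] Two players: $N=2$.
\item[(ii)] Priority: $x^S=x^{\min S}$ for all $S$.
\item[(iii)] Symmetry: for some functions $p$ and $q$, $x^S_k=p(\#S)$ if $k\in S$ and $x^S_k=q(\#S)$ if $k\notin S$.
\end{itemize}
\end{lemma}

\begin{proof}
We may assume that there is an arrow.

(i) If there is only one arrow, (b) holds. If there are two and (a) fails for both, then $x^{\{1,2\}}_2>x^1_2$ and $x_1^{\{1,2\}}>x_1^2$. So (c) holds.

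(ii) Let $i$ be the smallest player from whom an arrow starts. For $k<i$ we have $x_k^{\{i,k\}}=x^k_k\le x_k^i$, and for $k>i$ we have $x_k^{\{i,k\}}=x^i_k$. So (a) holds.

(iii) Let $m<N$ be the smallest positive integer with $p(m+1)\le q(m)$, and let $m=N$ if there is none. If $m=1$, (a) holds. Otherwise (c) holds for any $S$ of size $m$.
\end{proof}

\begin{theorem}\label{thm:one}
Assume that the array $X(t,\omega)$ is regular for all $t<T$ and all $\omega$. For every $\eps>0$ there are a profile $s$ and a bounded adapted c\`adl\`ag process $V$ such that
\begin{equation}\label{eq:main}
|J(\vt;s)-V(\vt)|\le\eps\quad\text{and}\quad J_i(\vt;\tau,s^{-i})\le V_i(\vt)+\eps\quad\text{a.s.}
\end{equation}
for all $i$ and all stopping times $\vt\le\tau$. In particular, two-player games, games with priority and symmetric games have subgame-perfect $\eps$-equilibria for every $\eps>0$.
\end{theorem}

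\begin{proof}
After scaling, all payoffs lie in the cube $Q=[-1,1]^N$. Fix $\delta\in(0,1)$ and put $\delta_k=\delta2^{-k-1}$.

\medskip\noindent\textbf{Step 1: Freezing the payoffs.} Choose a partition $(\rho_k)$ such that the step process $x$, equal to $X(\rho_k)$ on $[\rho_k,\rho_{k+1})$, is within $\delta$ of $X$. Replacing $X$ by $x$ changes every payoff by at most $\delta$. We work with $x$ from now on.

Let $\A$ be the set of times $t<T$ at which $x(t)$ is an attrition array. At all other times before $T$, $x(t)$ is terminal. Select one of the cases (a)--(c), and the players in it, by a fixed Borel function of the array. Put $v=x^i$ in cases (a) and (b), and $v=x^S$ in case (c).

Take $\D$ and $r$ from Proposition~\ref{prop:clock}. Let $(\sigma_k)$ be the partition formed by the $\rho_k$, the deadlines and the jump times of $r$.

\medskip\noindent\textbf{Step 2: A backward equation on one interval.} Fix $k$, and write $\sigma=\sigma_k$ and $\sigma'=\sigma_{k+1}$. We work first on $\{\sigma\in\A\}$, where $x$ and $r$ denote the $\F_\sigma$-measurable values of these processes on $[\sigma,\sigma')$. Let $\varphi(u)=\min(1,u^+/\delta)$. For an $\F_{\sigma'}$-measurable $\eta\in Q$, consider on $[\sigma,\sigma']$ the equation
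\begin{equation}\label{eq:bsde}
\begin{split}
V(t)&=\E_t\Big[\eta+\int_t^{\sigma'}\sum_j\ell^j(u)\big(x^j-V(u)\big)\,du\Big],\\
\ell^j(t)&=r\,\varphi\big(x_j^j-V_j(t)\big).
\end{split}
\end{equation}
For given progressive $\ell^j\in[0,r]$, the first line is linear. Its solution is
\[
\E_t\Big[e^{-\int_t^{\sigma'}\sum_j\ell^j}\eta+\int_t^{\sigma'}e^{-\int_t^u\sum_j\ell^j}\sum_j\ell^j(u)x^j\,du\Big],
\]
which lies in $Q$. Thus $V\mapsto\ell\mapsto V'$ maps $Q$-valued processes to $Q$-valued processes. For two sets of data, the differences satisfy
\[
|V'(t)-\tilde V'(t)|\le\E_t\Big[|\eta-\tilde\eta|+L\int_t^{\sigma'}|V-\tilde V|\,du\Big],\qquad L=2Nr/\delta.
\]
Picard iteration on each event $\{r=m\}$ gives a unique $Q$-valued c\`adl\`ag solution of \eqref{eq:bsde}. By Gronwall's lemma, two solutions satisfy
\begin{equation}\label{eq:lip}
|V(\sigma)-\tilde V(\sigma)|\le e^{LT}\,\E_\sigma|\eta-\tilde\eta|.
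\end{equation}

We next derive $\eta$ from a proposed continuation value, an $\F_{\sigma'}$-measurable $y\in Q$. Let $d$ be the first deadline strictly after $\sigma$. Then $\sigma'\le d$ and $\{\sigma'=d\}\in\F_{d-}$. Put $c=\E[y|\F_{d-}]$. A \emph{decision} for $y$ is an $\F_{d-}$-measurable $\iota\in\{0\}\cup I$ such that, on $\{\sigma'=d\}$,
\begin{equation}\label{eq:dec}
\begin{aligned}
\iota=0&\ \Longrightarrow\ c_j\ge x_j^j-2\delta\ \text{ for all }j,\\
\iota=j\in I&\ \Longrightarrow\ c_j\le x_j^j.
\end{aligned}
\end{equation}
In the second case we say that $j$ is \emph{designated} at $d$. The \emph{default} decision designates the smallest $j$ with $c_j\le x^j_j-\delta$, and is $0$ if there is no such $j$. Given a decision, set
\[
\eta=\begin{cases}
y&\text{on }\{\sigma'<d\},\\
c&\text{on }\{\sigma'=d,\ \iota=0\},\\
x^j&\text{on }\{\sigma'=d,\ \iota=j\}.
\end{cases}
\]
On $\{\sigma'=d\}$ the variable $\eta$ is $\F_{d-}$-measurable. Since $d$ is predictable and $x$ is an attrition array,
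\begin{equation}\label{eq:dead}
V(d-)=\eta\quad\text{and}\quad\eta_j\ge x_j^j-2\delta\ \text{ for all }j,\qquad\text{on }\{\sigma'=d\}.
\end{equation}

On $\{\sigma<T,\ \sigma\notin\A\}$ we simply put $V=v$ on $[\sigma,\sigma')$. On $\{\sigma=T\}$ we put $V(\sigma)=\xi$. In all three cases we write $\Phi_k(y,\iota)=V(\sigma)$.

\medskip\noindent\textbf{Step 3: Pasting the intervals.} The number of intervals is finite but need not be bounded, so there is no last index at which to start a backward induction. We will construct $\F_{\sigma_k}$-measurable $y_k\in Q$, and decisions $\iota_k$ for $y_{k+1}$, such that
\begin{equation}\label{eq:match}
|\Phi_k(y_{k+1},\iota_k)-y_k|\le\delta_k\quad\text{a.s.},\qquad k\ge0.
\end{equation}

For $K\ge1$, set $y_K^K=0$. For $k<K$, define $y_k^K=\Phi_k(y^K_{k+1},\iota^K_k)$, where $\iota_k^K$ is the default decision. Let $C_k(\omega)$ be the set of cluster points of $(y_k^K(\omega))_{K>k}$. This is a nonempty compact $\F_{\sigma_k}$-measurable random set, and $\operatorname{dist}(y_k^K,C_k)\to0$ as $K\to\infty$. Let $y_0$ be a measurable selection of $C_0$.

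Suppose that $y_k\in C_k$ has been chosen. Let $\tilde y^K$ be an $\F_{\sigma_{k+1}}$-measurable point of $C_{k+1}$ nearest to $y^K_{k+1}$. Then $\tilde y^K-y_{k+1}^K\to0$. By conditional dominated convergence, the corresponding variables of Step 2 satisfy $\tilde c^K-c^K\to0$ a.s.

Put $\tilde\iota^K=\iota_k^K$ where $|\tilde c^K-c^K|\le\delta$, and let $\tilde\iota^K$ be the default decision for $\tilde y^K$ elsewhere. A default decision satisfies \eqref{eq:dec} with a margin of $\delta$, so $\tilde\iota^K$ is a decision for $\tilde y^K$. Moreover $\tilde\eta^K-\eta^K\to0$ a.s. By \eqref{eq:lip},
\[
\Phi_k(\tilde y^K,\tilde\iota^K)-y_k^K\to0\quad\text{a.s.}
\]
Since $y_k$ is a cluster point of $(y_k^K)$, there is a first $K>k+1$ with $|\Phi_k(\tilde y^K,\tilde\iota^K)-y_k|\le\delta_k$. This index is $\F_{\sigma_k}$-measurable. With it, put $y_{k+1}=\tilde y^K\in C_{k+1}$ and $\iota_k=\tilde\iota^K$. The construction in Step 2 commutes with pasting on countably many $\F_{\sigma_k}$-measurable events, so \eqref{eq:match} holds.

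From now on, $V$ and $\ell^j$ denote the processes given on each $[\sigma_k,\sigma_{k+1})$ by Step 2 with data $(y_{k+1},\iota_k)$, and $V(T)=\xi$. The process $V$ is adapted, c\`adl\`ag and $Q$-valued, and $|V(\sigma_k)-y_k|\le\delta_k$.

\medskip\noindent\textbf{Step 4: A lower bound.} We claim that for every stopping time $\vt$ and every $j$,
\begin{equation}\label{eq:low}
V_j(\vt)\ge x_j^j(\vt)-5\delta\quad\text{on }\{\vt\in\A\}.
\end{equation}
The array $x$ is constant on $[\vt,\vt^+)$. Let $w=(x_j^j-2\delta-V_j)^+$. Where $w>0$, we have $\ell^j=r$, and $x^i_j\ge x_j^j>V_j$ for all $i$. There the $j$-th coordinate of the integrand in \eqref{eq:bsde} is at least $rw$. By the Tanaka--Meyer formula, $e^{-\int_\vt^t r}w(t)$ is a submartingale on each interval of $(\sigma_k)$ between $\vt$ and $\vt^+$, provided $V$ is replaced by $\eta$ at the right endpoint.

A point $\sigma_k\in(\vt,\vt^+)$ is not a deadline. So there $\eta=y_k$, which is within $\delta_k$ of $V(\sigma_k)$. At $\vt^+$, the value of $w$ computed from $\eta$ is at most $2$, and by \eqref{eq:dead} it is zero if $\vt^+\in\D$. Adding over the intervals, and using bounded convergence and \eqref{eq:clock}, we get
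\[
w(\vt)\le2\,\E_\vt\Big[e^{-\int_\vt^{\vt^+}r}\,1_{\{\vt^+\notin\D\}}\Big]+\sum_k\delta_k\le3\delta.
\]
This proves \eqref{eq:low}.

\medskip\noindent\textbf{Step 5: The strategies.} Let $\mu^j$ be the rate from Lemma~\ref{lem:explode} for $Y=V-x^j$, and let $\mu^0$ be the rate for $Y=0$. Put $\gamma=r+\mu^0$. By \eqref{eq:dead}, $\mu^j$ explodes at every deadline at which $j$ is designated. Since $\mu^0$ explodes at all deadlines, \eqref{eq:clock} gives
\begin{equation}\label{eq:gamma}
\E_\vt\Big[e^{-\int_\vt^{\vt^+}\gamma}\Big]\le\delta\quad\text{on }\{\vt<T\}.
\end{equation}
Define $s$ at time $t$ as follows.
\begin{itemize}
\item If $t\in\A$, then $\lambda^j=\ell^j+\mu^j$ for every $j$.
\item In case (a), $t\in D^i$ and $\lambda^j=\gamma$.
\item In case (b), $\lambda^i=\gamma/\delta$ and $\lambda^j=\gamma$.
\item In case (c), $t\in D^k$ for every $k\in S$.
\end{itemize}
All other rates are zero, and $t$ belongs to no other set $D^k$. Given $\F$, the time at which a rate triggers a stop has no atoms. So such a stop almost surely coincides with no other.

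\medskip\noindent\textbf{Step 6: Subgames starting outside $\A$.} We show that \eqref{eq:main} holds on $\{\vt\notin\A\}$ with $4\delta$ in place of $\eps$. This is trivial if $\vt=T$. Otherwise $V(\vt)=v(\vt)$, and the array and the selected case are constant on $[\vt,\vt^+)$.

In case (c) the game ends at $\vt$ even if one player deviates. The payoff of $s$ is $x^S$, and no deviation is profitable.

In case (a) the payoff of $s$ is $x^i$. A player $k\ne i$ can only join $i$ at time $\vt$, which does not pay. Suppose that $i$ deviates. By \eqref{eq:gamma}, except with conditional probability $\delta$, the game is ended before $\vt^+$ by $i$ alone or by $j$ alone. Since $x_i^j<x_i^i$, she gets at most $x_i^i+2\delta$.

In case (b) a deviation by $i$ is treated in the same way. Next, the clock of $i$ rings before $\vt^+$ except with conditional probability $\delta$. The probability that the clock of $j$ rings first, and before $\vt^+$, is at most $\delta/(1+\delta)$. Hence $|J(\vt;s)-x^i|\le4\delta$. If $k\ne i$ deviates, then except with conditional probability $2\delta$ the game is ended before $\vt^+$ by $i$ alone or by $k$ alone. Since $x_k^k\le x_k^i$, she gets at most $x_k^i+4\delta$.

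\medskip\noindent\textbf{Step 7: Subgames starting in $\A$.} Let $\zeta=\inf\{t\ge\vt:t\notin\A\}$. Then $\zeta\notin\A$, so Step 6 applies at $\zeta$. By Steps 2 and 3, for $t\in[\vt,\zeta]$,
\[
V(t)=V(\vt)+M(t)-\int_\vt^t\sum_j\lambda^j(x^j-V)\,du+R(t)+\sum_{d\in\D\cap(\vt,t]}\Delta_d.
\]
The terms are as follows.
\begin{itemize}
\item $M$ is a local martingale. It collects the martingale parts of \eqref{eq:bsde} and the increments $y-c$ at the deadlines.
\item $R$ collects the integrals of $\mu^j(x^j-V)$ and the differences $V(\sigma_k)-y_k$. Its total variation is at most $(N+1)\delta$.
\item $\Delta_d=c-x^j(d-)$ if $j$ is designated at $d$, and $\Delta_d=0$ if nobody is.
\end{itemize}
For $P\subset I$, let $G(t)=\exp(-\int_\vt^t\sum_{j\in P}\lambda^j)$, which is continuous, and let
\[
\Pi^P(t)=G(t)V(t)+\int_\vt^tG\sum_{j\in P}\lambda^jx^j\,du\ \in Q.
\]
Integration by parts gives
\begin{equation}\label{eq:ibp}
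\begin{split}
\Pi^P(t)=V(\vt)&+\int_\vt^tG\,dM+\int_\vt^tG\,dR\\
&-\int_\vt^tG\sum_{j\notin P}\lambda^j(x^j-V)\,du+\sum_{d\in\D\cap(\vt,t]}G(d)\Delta_d.
\end{split}
\end{equation}
If the player designated at $d$ belongs to $P$, then $G(d)=0$. Since $\Pi^P$ is bounded, we may take conditional expectations in the resulting inequalities after localizing $M$.

First let $P=I$. The second line of \eqref{eq:ibp} vanishes, so $|\E_\vt\Pi^I(\zeta)-V(\vt)|\le(N+1)\delta$. By lack of memory,
\[
J(\vt;s)=\E_\vt\Big[G(\zeta)J(\zeta;s)+\int_\vt^\zeta G\sum_j\lambda^jx^j\,du\Big].
\]
With Step 6, this gives $|J(\vt;s)-V(\vt)|\le(N+5)\delta$.

Now let $P=I\setminus\{i\}$, and consider the $i$-th coordinate of \eqref{eq:ibp}. We have $\ell^i(x_i^i-V_i)\ge0$ and $\int\mu^i|x^i-V|\le\delta$. Also $(\Delta_d)_i\le0$ when $i$ is designated, by \eqref{eq:dec}. Hence
\[
\E_\vt\Pi^P_i(\tau\wedge\zeta)\le V_i(\vt)+(N+2)\delta.
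\]
On the other hand,
\begin{align*}
J_i(\vt;\tau,s^{-i})=\E_\vt\Big[&\int_\vt^{\tau\wedge\zeta}G\sum_{j\ne i}\lambda^jx_i^j\,du+G(\tau)x_i^i(\tau)1_{\{\tau<\zeta\}}\\
&+G(\zeta)J_i(\zeta;\tau\vee\zeta,s^{-i})1_{\{\tau\ge\zeta\}}\Big].
\end{align*}
By \eqref{eq:low} and Step 6, this is at most $\E_\vt\Pi_i^P(\tau\wedge\zeta)+5\delta\le V_i(\vt)+(N+7)\delta$.

Returning from $x$ to $X$, we obtain \eqref{eq:main} with $\eps=(N+8)\delta$. Inequalities \eqref{eq:main} make $s$ a subgame-perfect $2\eps$-equilibrium, so the last assertion follows from Lemma~\ref{lem:reg}.
\end{proof}

\begin{remark}
One cannot take $\eps=0$, even for one player: consider $X(t)=t$ and $\xi=0$. For $N\ge3$, the example in \cite{LSV} shows that regularity cannot simply be dropped. By a deterministic time change, the theorem covers an infinite horizon whenever the payoffs have limits at infinity, as bounded discounted payoffs do.
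\end{remark}

\section{Decomposition of games with several moves}\label{sec:n}

Theorem~\ref{thm:n} and Proposition~\ref{prop:n} below reduce a game with at most $n$ moves to games with one move in the filtration $\mathbb F$.

Let $E$ be a compact metric space of marks. A \emph{move} is a triple $(t,i,a)\in[0,T]\times I\times E$. Let $H_k$ be the compact space of sequences of $k$ moves with nondecreasing times, and let $H^n$ be the disjoint union of $H_0,\dots,H_n$. For a history $h$, we write $\#h$ for its length and $h\oplus(t,i,a)$ for its extension by one move. A \emph{subgame} $(\vt,h)$ consists of a stopping time $\vt$ and an $\F_\vt$-measurable history $h$ whose times do not exceed $\vt$.

By \cite[Theorem 2.1 and Lemma 3.2]{BZ}, a stopping rule that observes a Brownian filtration and finitely many marked jumps is described by Brownian stopping times indexed by the past jumps. We take this indexed form as our definition. A \emph{strategy} of player $i$ assigns to each history $h$ with $\#h<n$ a pair $(D^i(h),\lambda^i(h))$ as in Section~\ref{sec:one} and an $E$-valued process $a^i(h)$. All three are jointly measurable for the progressive $\sigma$-field in $(t,\omega)$ and the Borel $\sigma$-field in $h$. A stopping time $\tau(h)$ corresponds to $D^i(h)=[\tau(h),T]$ and $\lambda^i(h)=0$.

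In the subgame $(\vt,h)$, each player computes the time \eqref{eq:tau}. If the smallest of these times is $t<T$, then the smallest player $i$ who attains it makes the move $(t,i,a^i(h)(t))$. For two players this is the priority rule of \cite{ABCCV}. Play restarts at time $t$ from the extended history, with new exponential variables. It ends at $T$ or when the history has length $n$.

A move $(t,i,a)$ made after the history $h$ pays $g(t,h,i,a)\in\R^N$, and the final history $h'$ pays $\xi(h')\in\R^N$. Both functions are bounded and jointly measurable. The process $g(\cdot,h,i,a)$ is adapted and c\`adl\`ag on $[0,T]$, and $\xi(h')$ is $\F_T$-measurable. Let $J(\vt,h;s)$ be the conditional expectation, given $\F_\vt$, of $\xi(h')$ plus the payments for the new moves. A profile $s$ is a \emph{subgame-perfect $\eps$-equilibrium} if, for every subgame, every player $j$ and every strategy $\tilde s^j$,
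\[
J_j(\vt,h;\tilde s^j,s^{-j})\le J_j(\vt,h;s)+\eps\quad\text{a.s.}
\]

The next lemma plays the role of the backward formula in \cite[Theorem 3.3]{BZ}.

\begin{lemma}\label{lem:rec}
Fix a profile $s$ and a subgame $(\vt,h)$, and work on $\{\#h<n\}$. Write $a^i=a^i(h)$. For $t<T$, let $F^i(t)$ be the probability given $\F$ that the next move is made by $i$ no later than $t$. Then
\begin{equation}\label{eq:rec}
J(\vt,h;s)=\E_\vt\Big[\sum_i\int_{[\vt,T)}R^i\,dF^i+\Big(1-\sum_iF^i(T-)\Big)\xi(h)\Big],
\end{equation}
where $R^i$ is optional and, for every stopping time $\tau\ge\vt$,
\[
R^i(\tau)=g\big(\tau,h,i,a^i(\tau)\big)+J\big(\tau,h\oplus(\tau,i,a^i(\tau));s\big)\quad\text{on }\{\tau<T\}.
\]
\end{lemma}

\begin{proof}
Let $u(t,h)$ be the payoff from $(t,h)$, averaged over the exponential variables only. It is bounded and jointly measurable in $(\omega,t,h)$, and $J(\vt,h;s)=\E_\vt u(\vt,h)$. Conditioning on the next move gives \eqref{eq:rec} with $R^i(t)$ replaced by
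\[
g\big(t,h,i,a^i(t)\big)+u\big(t,h\oplus(t,i,a^i(t))\big).
\]
The increasing process $F^i$ is adapted and right-continuous. So this integrand may be replaced by its optional projection, which we take as $R^i$.
\end{proof}

\begin{theorem}\label{thm:n}
Assume that $\xi(h)$ and $g(t,h,i,a)$ are continuous in $(h,a)$, uniformly in $(t,\omega)$. Then the game with at most $n$ moves has a subgame-perfect $\eps$-equilibrium for every $\eps>0$.
\end{theorem}

\begin{proof}
\textbf{Step 1: Finitely many labels.} Fix $\delta>0$. Let $t\mapsto\hat t$ round down to a finite grid containing $0$. Let $a\mapsto\hat a$ be a Borel nearest-point map onto a finite set $\hat E\subset E$. Applying these maps to each move of $h$ gives its \emph{label} $\hat h$. If the grid and $\hat E$ are fine enough, replacing $\xi(h)$ and $g(t,h,i,a)$ by $\xi(\hat h)$ and $g(t,\hat h,i,\hat a)$ changes every payoff by at most $\delta$. We make this replacement. The players may still move at any time and with any mark.

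\medskip\noindent\textbf{Step 2: Backward induction.} We define a profile $s$ that depends on $h$ only through $\hat h$, and a bounded adapted c\`adl\`ag process $V^z$ for each label $z$. If $\#z=n$, put $V^z(t)=\E_t\xi(z)$.

Let $\#z<n$, and suppose that all longer labels have been treated. For $i\in I$ and $a\in\hat E$, set
\[
Y^{i,a}(t)=g(t,z,i,a)+V^{z\oplus(\hat t,i,a)}(t)
\]
from the last time in $z$ onwards, and $Y^{i,a}=0$ before that time. These finitely many processes are adapted and c\`adl\`ag. Choose step processes $\bar Y^{i,a}$ within $\delta$ of them. Let $a^i(t)$ be the first maximizer of $\bar Y^{i,a}_i(t)$ in a fixed ordering of $\hat E$, and put
\[
X^i(t)=\bar Y^{i,a^i(t)}(t),\qquad X^S=X^{\min S}.
\]
Apply Theorem~\ref{thm:one} to this game with priority, with terminal payoff $\xi(z)$ and accuracy $\delta$. It gives a process $V^z$ and pairs $(D^i,\lambda^i)$. After every history with label $z$, player $i$ uses $(D^i,\lambda^i,a^i)$.

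\medskip\noindent\textbf{Step 3: Verification.} Put $\eps_k=2(n-k)\delta$. We claim that for every subgame and every label $z$ of length $k$, on $\{\hat h=z\}$,
\begin{equation}\label{eq:ind}
|J(\vt,h;s)-V^z(\vt)|\le\eps_k,\qquad J_j(\vt,h;\tilde s^j,s^{-j})\le V_j^z(\vt)+\eps_k.
\end{equation}
This is clear for $k=n$. Assume it for $k+1$, and apply Lemma~\ref{lem:rec}.

Under $s$, we have $|R^i-X^i|\le\eps_{k+1}+\delta$ at every stopping time in $[\vt,T)$. By the optional section theorem, this holds on all of $[\vt,T)$. Under $(\tilde s^j,s^{-j})$ we get in the same way $R_j^i\le X^i_j+\eps_{k+1}+\delta$ for every $i$. For $i=j$ this uses the fact that a move with mark $a$ is worth at most $Y_j^{j,\hat a}+\eps_{k+1}$ to player $j$, while $Y_j^{j,\hat a}\le X_j^j+\delta$.

If $R^i$ is replaced by $X^i$, then \eqref{eq:rec} becomes the payoff in the one-move game of Step 2. In that game $\tilde s^j$ acts as a randomized stopping time. So \eqref{eq:main} gives \eqref{eq:ind} with $\eps_{k+1}+2\delta=\eps_k$.

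Undoing Step 1, we see that no deviation gains more than $(4n+2)\delta$ in any subgame.
\end{proof}

When the modulus of continuity is random, the error is bounded by a martingale of small mean.

\begin{proposition}\label{prop:n}
Assume that $g=0$ and that $\xi(\omega,\cdot)$ is continuous on $H^n$ for each $\omega$. For every $\eps>0$ there are a profile $s$ and a random variable $Z\ge0$ with $\E Z\le\eps$ such that
\begin{equation}\label{eq:Z}
J_j(\vt,h;\tilde s^j,s^{-j})\le J_j(\vt,h;s)+\E_\vt Z\quad\text{a.s.}
\end{equation}
for every subgame, every $j$ and every $\tilde s^j$.
\end{proposition}

\begin{proof}
The function $\xi$ is a bounded $\F_T$-measurable random element of the separable Banach space $C(H^n;\R^N)$. Choose an $\F_T$-measurable $\xi'$ with finitely many values in this space such that $\E\|\xi-\xi'\|_\infty\le\eps/4$. Theorem~\ref{thm:n} applies to $\xi'$ and gives a subgame-perfect $\eps/2$-equilibrium $s$. Take $Z=\eps/2+2\|\xi-\xi'\|_\infty$.
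\end{proof}

\section{Application to impulse games}\label{sec:imp}

We now remove the bound on the number of moves. The result is Theorem~\ref{thm:imp}.

\subsection{The model}
Strategies and play are as in Section~\ref{sec:n}, except that histories of any finite length are allowed. We take $g=0$ and include all payments in $\xi$. A player who moves infinitely often receives $-\infty$. We will only compare profiles in which all players but one are idle after a fixed number of moves, so no other convention is needed.

We make the following assumption \textbf{(HC)}. On each $H_k$, the payoff $\xi$ is bounded, $\F_T$-measurable in $\omega$ and continuous in $h$. Moreover, there are constants $C,\kappa>0$ such that, whenever $h'$ extends $h$ by $m$ moves,
\begin{itemize}
\item[(i)] $\sum_j\big(\xi_j(h')-\xi_j(h)\big)\le C-\kappa m$;
\item[(ii)] $\xi_j(h')-\xi_j(h)\ge-C$ if player $j$ makes none of these $m$ moves.
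\end{itemize}

The main example is a controlled diffusion. Between interventions the state follows
\[
dY(t)=b(t,Y(t))\,dt+\sigma(t,Y(t))\,dW(t),\qquad Y(0)=y_0\in\R^d,
\]
where $W$ is an $\mathbb F$-Brownian motion, and $b$ and $\sigma$ are continuous and uniformly Lipschitz in the state. A move $(t,i,a)$ sends the state from $y$ to $\Gamma^i(y,a)$, where $\Gamma^i$ is continuous. For $h=((t_l,i_l,a_l))_{l\le k}$, let $Y^h$ be the resulting state and $Y^h_l$ its value just before the $l$-th move. The payoff is
\begin{equation}\label{eq:imp}
\xi(h)=\int_0^Tf(t,Y^h(t))\,dt+q(Y^h(T))+\sum_{l\le k}\psi^{i_l}(t_l,Y_l^h,a_l),
\end{equation}
where $f$, $q$ and $\psi^i$ are bounded, continuous and $\R^N$-valued. Here $-\psi^i_i$ is the cost of an intervention by $i$, and $\psi_j^i$ is the amount it transfers to $j$. We assume that
\begin{equation}\label{eq:cost}
\psi_j^i\ge0\ \text{ for }j\ne i,\qquad\sum_j\psi_j^i\le-\kappa.
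\end{equation}
Without transfers, this only says that the costs are bounded away from zero.

The uncontrolled equation has a solution flow that is jointly continuous in the starting time, the current time and the starting point \cite[Section 4.5]{Kunita}. We define $Y^h$ by composing this flow with the maps $\Gamma^i$. Then \eqref{eq:imp} is continuous on each $H_k$, by dominated convergence. An extension of $h$ leaves the first $\#h$ terms of the sum unchanged. So \textbf{(HC)} holds with any $C\ge2N(T\|f\|_\infty+\|q\|_\infty)$.

\subsection{Existence of equilibria}

\begin{theorem}\label{thm:imp}
Assume \textbf{(HC)}, and let $\eps>0$ and $k\ge0$. There are an integer $n$, a profile $s$ under which nobody moves after the $n$-th move, and a random variable $Z\ge0$ with $\E Z\le\eps$, such that \eqref{eq:Z} holds in every subgame with $\#h\le k$. The deviating player may move any number of times. In particular, $s$ is an $\eps$-Nash equilibrium:
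\[
\E J_j(0,\emptyset;\tilde s^j,s^{-j})\le\E J_j(0,\emptyset;s)+\eps\quad\text{for all }j\text{ and }\tilde s^j.
\]
This applies to every impulse game \eqref{eq:imp} that satisfies \eqref{eq:cost}.
\end{theorem}

\begin{proof}
\textbf{Step 1: A truncated game with a bonus.} Put $B=NC$. Suppose that $h'$ extends $h$ by moves of player $j$ only. Applying (ii) to the other players and then (i), we get
\begin{equation}\label{eq:alone}
\xi_j(h')\le\xi_j(h)+B.
\end{equation}
Choose $n>k$ so large that
\begin{equation}\label{eq:nchoice}
\frac{B\big((N+1)C+NB\big)}{\kappa(n-k)}\le\frac\eps2\quad\text{and}\quad\frac{NB}{\kappa(n-k)}\le1.
\end{equation}
Consider the game with at most $n$ moves and payoffs $\xi_j(h)+B1_{\{\#h=n\}}$, and denote its expected payoffs by $J^n$. Let $s$ and $Z'$ be given by Proposition~\ref{prop:n} for this game, with $\E Z'\le\eps/4$. Extend $s$ by letting all players remain idle after histories of length at least $n$.

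\medskip\noindent\textbf{Step 2: Deviations.} Fix a subgame with $\#h\le k$, and omit it from the notation. Let $w=\E_\vt Z'$. Let $p$ be the probability given $\F_\vt$ that play under $s$ reaches length $n$. If $j$ deviates, all moves after the $n$-th are hers. By \eqref{eq:alone}, the bonus covers whatever she gains from them. Hence
\begin{equation}\label{eq:dev}
J_j(\tilde s^j,s^{-j})\le J_j^n(\tilde s^j,s^{-j})\le J_j^n(s)+w=J_j(s)+Bp+w.
\end{equation}

\medskip\noindent\textbf{Step 3: The truncation is rarely reached.} Player $j$ can deviate to never moving. By (ii),
\[
J^n_j(s)\ge\E_\vt\xi_j(h)-C-w.
\]
By (i),
\[
\sum_jJ_j^n(s)\le\sum_j\E_\vt\xi_j(h)+C+NB-\kappa(n-k)p.
\]
Together these give $\kappa(n-k)p\le(N+1)C+NB+Nw$. By \eqref{eq:nchoice}, $Bp\le\eps/2+w$. Substituting in \eqref{eq:dev}, we obtain \eqref{eq:Z} with $Z=\eps/2+2Z'$.
\end{proof}

\begin{remark}
By Doob's inequality, $\sup_t\E_tZ\le\sqrt\eps$ outside an event of probability at most $\sqrt\eps$. This event does not depend on the players' actions. If $\xi$ is continuous on each $H_l$ uniformly in $\omega$, we can use Theorem~\ref{thm:n} in Step 1 and take $Z=\eps$.
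\end{remark}

\end{document}
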